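\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ft{\mathfrak{t}}
\def\p{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{A short proof of the classification of maximal open subalgebras of simple linearly compact Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

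\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cantarini--Kac classification of maximal open subalgebras of the infinite-dimensional simple linearly compact Lie superalgebras, including its version with outer derivations. All cases follow from one rigidity theorem. The proof shows that the known list needs one correction: for $n$ even and $\beta\neq 1,(n-2)/n$, the Lie superalgebra $SKO(n,n+1;\beta)$ has an additional conjugacy class.
\end{abstract}

\section*{Introduction}

Each of Cartan's simple Lie algebras of formal vector fields $W_m$, $S_m$, $H_m$, $K_m$ \cite{C} has exactly one maximal open subalgebra, formed by the fields that vanish at the origin. Their super analogues, the infinite-dimensional simple linearly compact Lie superalgebras $S$, were found by Kac \cite{K}. They appear in the first column of Table 1, and nearly all of them have several maximal open subalgebras. Those that come from gradings were studied in \cite{ChK2} and \cite{Sh}; see also \cite{LSh}.

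Write $\Der S=S\rtimes\fa$, and let $G$ be the group of inner automorphisms of $\Der S$. The main theorem of Cantarini and Kac \cite{CaK} lists, up to conjugation by $G$, the maximal open subalgebras of $S$. More generally, for each subalgebra $\fa_0\subset\fa$, it lists those that are maximal among the open $\fa_0$-invariant subalgebras. The proof uses a formal Frobenius theorem, normal forms of ideals, conjugacy of tori, the structure of semisimple superalgebras, growth and size, and an explicit filtration for each non-graded subalgebra. The authors observe that the subalgebras in their list are separated by a simple invariant, a subspace of the tangent space at the origin. They remark that a direct proof of this fact would make their paper much shorter.

Here we start from the invariant. We embed $S$ in a graded Lie superalgebra $A=\prod_j\g_j$, described in Section 2. To a graded, purely odd, abelian subalgebra $U$ of $\bigoplus_{j<0}\g_j$ we attach the subalgebras
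$$P(U)=\Big\{a\in A~\Big|~(\ad U)^ra\subset U+\prod_{j\geq0}\g_j\ \mbox{ for all } r\geq 0\Big\},\qquad S(U)=S\cap P(U).$$

\medskip\noindent
{\bf Main Theorem.} {\em The subalgebras $S(U)$, with $U$ as in Table 1, represent each $G$-conjugacy class of maximal open subalgebras of $S$ exactly once, subject to three amendments.
\begin{itemize}
\item[(i)] In $S(1,2)$, $SHO(3,3)$ and $SKO(2,3;1)$, the subalgebra attached to the largest $U$ is conjugate to $S(0)$.
\item[(ii)] In $SKO(2,3;0)$, the subalgebras $S(U_0)$ and $S(U_0^+)$ are not maximal.
\item[(iii)] In $SKO(n,n+1;\beta)$ with $n$ even and $\beta\neq1,(n-2)/n$, there is one more class, that of the subalgebra $S^*$ of Example \ref{new}.
\end{itemize}
For $\fa_0\neq0$, the maximal among the open $\fa_0$-invariant subalgebras are those listed in Theorem \ref{inv}.}

\begin{table}[htbp]
\centering\small
\begin{tabular}{l|l|l}
$S$ & $U$, up to linear symmetries & number\\ \hline
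$W(m,n)$, $S(m,n)$ & $U_k$ & $n+1$\\
$H(m,2l)$ & any subspace of $\C^{2l}$ & $l^2+2l+2$\\
$H(m,2l+1)$ & any subspace of $\C^{2l+1}$ & $l^2+3l+2$\\
$K(m,2l+1)$ & isotropic & $l+1$\\
$K(m,2l)$, $m>1$ & isotropic & $l+2$\\
$K(1,2l)$ & isotropic, $\dim U\neq l-1$ & $l+1$\\
$HO(n,n)$, $SHO(n,n)$, $SHO^\sim(n,n)$ & $U_k$, $k\neq n-1$ & $n$\\
$KO(n,n+1)$, $SKO(n,n+1;\beta)$ & $U_k$, $U_k^+$, $k\neq n-1$ & $2n$\\
$SKO^\sim(n,n+1)$ & the same, without $U_n^+$ & $2n-1$\\
$E(1,6)$ & isotropic, $\dim U\neq2$ & 4\\
$E(3,6)$ & $0$, $U^I$, $U^{II}$ & 3\\
$E(3,8)$ & $0$, $\g_{-3}$, $U^I\oplus U_{-3}$, $U^{II}\oplus U_{-3}$ & 9\\
$E(5,10)$ & $0$, $\C q_{12}$, $U^I$, $U^{II}$ & 4\\
$E(4,4)$ & $\dim U=0,1,2,4$ & 4
\end{tabular}

\medskip
{\bf Table 1.} Here $0\leq k\leq n$ and $U_{-3}\subset\g_{-3}$. See Sections 2 and 5 for the notation.
\end{table}

Apart from (iii), this is the theorem of \cite{CaK}. The subalgebra $S^*$ is missing there, so the original statement has to be corrected. I know of no earlier mention of $S^*$, nor of another proof of the full classification.

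The tool is Theorem \ref{rigid}. It moves a subalgebra into $P(U)$ one degree at a time, provided that $H^1(U,A/P(U))$ has no even classes of positive degree. Since $U$ is odd and abelian, this condition can be checked by the Poincar\'e lemma or by counting degrees. From the literature we need only the list of simple algebras, their definitions and derivations, and Chevalley's principle.

The ideas have the following sources. The invariant $U$ is a graded form of the canonical invariant of \cite{CaK}. The use of $H^1$ for the rigidity of subalgebras goes back to Richardson \cite{R}. In extrinsic differential geometry $P(U)$ is known as the relative prolongation \cite{DZ,DMM}, and Theorem \ref{rigid} is an algebraic super version of the rigidity theorem of Doubrov, Machida and Morimoto \cite{DMM}. A similar induction is used for filtered deformations in \cite{ChK1}. Lemma \ref{odd} is the exponentiability argument of \cite{G,K}, and the auxiliary gradings of Section 5 come from \cite{ChK2,Sh}.

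Section 1 contains the rigidity theorem, and Section 2 describes the algebras and computes $P(U)$ for the series. Sections 3--5 prove the case $\fa_0=0$, and Section 6 treats general $\fa_0$.

We work over $\C$, and all subspaces are $\Z/2\Z$-graded. As in \cite{CaK}, we leave out the Lie algebras. We also leave out $K(1,2)$, $KO(1,2)$, $S(2,1)$, $HO(2,2)$ and $SHO^\sim(2,2)$, each of which is isomorphic to $W(1,1)$, $SKO(2,3;0)$ or $H(2,1)$.

\section{General results on subalgebras of graded Lie superalgebras}

Let $A=\prod_{j}\g_j$ be a $\Z$-graded Lie superalgebra of finite depth with $\dim\g_j<\infty$. Put $\g_-=\bigoplus_{j<0}\g_j$ and $A_j=\prod_{i\geq j}\g_i$. Graded subspaces of $A$ are understood to be closed. For a subalgebra $M\subset A$ put $M_j=M\cap A_j$, let $\Gr M$ be the span of the leading (lowest degree) terms of its elements, and set
$$\sigma(M)=\Gr M\cap\g_-.$$
A {\em symbol} is a graded, purely odd, abelian subalgebra $U\subset\g_-$. Its enveloping algebra is the exterior algebra $\Lambda U$, so that $P(U)=\{a\in A\mid\Lambda U\cdot a\subset U+A_0\}$.

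\begin{lemma}\label{recog}
$P(U)$ is an open graded subalgebra of $A$. It is the only graded $U$-stable subspace $Q\subset A$ such that $Q\cap\g_-=U$ and the space of invariants $H^0(U,A/Q)$ lies in negative degrees.
\end{lemma}

\pf The space $P=P(U)$ is graded and $U$-stable, and it is open because $\dim\Lambda U<\infty$. From $P=U\oplus(P\cap A_0)$ we get $[P,P]\subset U+A_0$. Since $[P,P]$ is $U$-stable, it lies in $P$. If $a\in A_0$ and $[U,a]\subset P$, then $a\in P$, so $P$ has the stated properties. Any other such $Q$ lies in $P$. A homogeneous element of $P\setminus Q$ of least degree would give an invariant of non-negative degree in $A/Q$. \eop

\begin{remark}\label{poincare}\em
Suppose that a basis of $U$ acts on $\Lambda(\theta_1,\dots,\theta_k)\otimes Y$ by the operators $\p/\p\theta_i$. The cochain complex is then the de Rham complex in the odd variables $\theta_i$. By the Poincar\'e lemma, $H^0=Y$ and $H^i=0$ for $i>0$.

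Free $\Lambda U$-modules are of this form. So is $\Hom(\Lambda U,Y)$, with the action $(us)(\lambda)=s(\lambda u)$. If $K\subset A$ is an open graded subspace and $P=\{a\mid\Lambda U\cdot a\subset K\}$, then $a\mapsto(\lambda\mapsto\lambda\cdot a)$ is an embedding of graded $U$-modules
\begin{equation}\label{embed}
A/P\hookrightarrow\Hom(\Lambda U,A/K).
\end{equation}
\end{remark}

\begin{definition}\em
Let $U\subset U'$ be symbols and $R=A/P(U')$. The pair $(U,U')$ is {\em rigid} if:
\begin{itemize}
\item[(R1)] $H^0(U,R)$ lies in negative degrees;
\item[(R2)] every even linear map $c:U\to R$ of degree $d>0$, such that $[u,c(u)]=0$ for all $u\in U$, has the form $c(u)=[u,s]$ with $s\in R$ even of degree $d$.
\end{itemize}
\end{definition}

Condition (R2) says that $H^1(U,R)$ has no even classes of positive degree. For $U'=U$, condition (R1) holds by Lemma \ref{recog}.

\begin{theorem}\label{rigid}
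Let $M$ be a subalgebra of $A$ such that $U=\sigma(M)$ is a symbol.

$(a)$ Let $(U,U')$ be rigid, and let $r$ be the top degree of $A/P(U')$. Then $g_r\cdots g_1M\subset P(U')$ for suitable automorphisms
$$g_d=1+\ad a_d+(\mbox{terms of degree}>d),\qquad a_d\in\g_d\mbox{ even}.$$
Once $g_1,\dots,g_{d-1}$ are chosen, the only requirement on $g_d$ is that $a_d$ lie in a certain class modulo $P(U')$.

$(b)$ If $\sigma(M\cap P(U))=U$, then $M\subset P(U)$.
\end{theorem}

\pf Put $P=P(U')$ and $R=A/P$, with $U'=U$ in case $(b)$. By (R1) and induction on the degree, $\Gr M\subset P$. This is the case $d=1$ of the condition
\begin{equation}\label{step}
M_j\subset P+A_{j+d}\quad\mbox{for all }j.
\end{equation}
For large $d$, this condition says that $M\subset P$.

Assume (\ref{step}) for some $d\geq1$. For $x=x_j+x_{j+1}+\cdots\in M_j$, put $c(x_j)=x_{j+d}+P$. By (\ref{step}) for $M_{j+1}$, this gives a well-defined even map $c:\Gr M\to R$ of degree $d$. The components $x_j,\dots,x_{j+d-1}$ lie in the subalgebra $P$. Expanding the bracket of two elements of $M$, we therefore obtain
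\begin{equation}\label{cocycle}
c([a,b])=[a,c(b)]+[c(a),b],\qquad a,b\in\Gr M.
\end{equation}
In particular $[u,c(u)]=0$ for $u\in U$.

Replacing $M$ by $g_dM$ preserves $\Gr M$ and (\ref{step}), and replaces $c(u)$ by $c(u)-[u,a_d]$. So in case $(a)$ we can make $c|_U=0$ by (R2), and $g_d=1$ will do for $d>r$. In case $(b)$ we have $c|_U=0$ already.

Now let $b\in\Gr M$ have degree $j\geq0$, and suppose that $c$ vanishes in lower degrees. By (\ref{cocycle}), $[U,c(b)]=c([U,b])=0$, so $c(b)=0$ by (R1). Thus $c=0$, which is (\ref{step}) for $d+1$. \eop

\section{The simple Lie superalgebras and their standard subalgebras}

We use the realizations of \cite{K,ChK2,CCK}, as collected in \cite{CaK}. Let $\Lambda(m,n)$ be the algebra of formal power series in $m$ even and $n$ odd indeterminates. The indeterminates $t$ and $\tau$ below have weight 2, and all others have weight 1. We write $E$ for the Euler operator in the indeterminates of weight 1, and put
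$$\Xi=\xi_1\cdots\xi_n,\qquad z=\tau\,\Xi,\qquad\Phi=\textstyle\sum_ix_i\xi_i.$$

\noindent{\bf\em Vector fields.} $W(m,n)=\Der\Lambda(m,n)$ is graded by weight. Its divergence-free elements form $S(m,n)$ if $m>1$, and $S(1,n)\oplus\C\,\Xi\,\p/\p x_1$ if $m=1$, $n\geq2$.

\medskip
\noindent{\bf\em Even brackets.} Take even indeterminates $p_i,q_i$, and let the odd ones span a space $V$ with a non-degenerate symmetric form. The Poisson bracket is given by $\{p_i,q_j\}=\delta_{ij}$ and $\{u,u'\}=(u,u')$ for $u,u'\in V$. It defines $H(m,n)=\Lambda(m,n)/\C1$. With one more even indeterminate $t$, the algebra $K(m,n)$ is $\Lambda(m,n)$ with the bracket
$$[f,g]=(2-E)f\cdot\p_tg-\p_tf\cdot(2-E)g+\{f,g\}.$$

\noindent{\bf\em Odd brackets.} Let $n\geq2$. Take even indeterminates $x_1,\dots,x_n$ and odd ones $\xi_1,\dots,\xi_n,\tau$. Then $KO(n,n+1)$ is $\Lambda(n,n+1)$ with reversed parity and the bracket
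$$[f,g]=(2-E)f\cdot\p_\tau g+(-1)^{p(f)}\p_\tau f\cdot(2-E)g-\sum_i\big(\p_{x_i}f\,\p_{\xi_i}g+(-1)^{p(f)}\p_{\xi_i}f\,\p_{x_i}g\big),$$
where $p(f)$ is the parity of $f$ as a function. The functions independent of $\tau$, modulo constants, form $HO(n,n)$. Put
$$\Delta=\textstyle\sum_i\p_{x_i}\p_{\xi_i},\qquad\dv_\beta=\Delta+(E-n\beta)\p_\tau.$$
The algebra $SHO(n,n)$ consists of the elements of $\ker\Delta/\C1$ in which the monomial $\Xi$ does not occur. The algebra $SKO(n,n+1;\beta)$ is $\ker\dv_\beta$, except that $\Xi$ must not occur if $\beta=(n-2)/n$, and $z$ must not occur if $\beta=1$. Finally, for $n$ even and $n$ odd respectively,
$$SHO^\sim(n,n)=\big((1+\Xi)\ker\Delta\big)/\C1,\qquad SKO^\sim(n,n+1)=(1+\Xi\tau)\ker\dv_{(n+2)/n}.$$

In $H$, $K$, $HO$ and $KO$, a monomial of weight $j$ has degree $j-2$. The algebra $E(1,6)$ is a graded subalgebra of $K(1,6)$. It contains all elements of degree $\leq0$, and a graded copy of $W_1$ in which $d/dt$ spans $\g_{-2}$. The other exceptional algebras are recalled in Section 5.

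\medskip
For each $S$ we choose an ambient algebra $A$. It is the one among $W$, $H$, $K$, $HO$, $KO$ in which $S$ was just defined, or $S$ itself for $E(3,6)$, $E(3,8)$, $E(5,10)$ and $E(4,4)$. To $H$, $HO$ and $E(5,10)$ we adjoin the grading operator $Z$. The derivations are as follows (\cite[Proposition 6.1]{K}, with the corrections recorded in \cite{CaK}).

\begin{proposition}\label{der}
One has $\Der S=S\rtimes\fa$. Here $\fa$ contains a subalgebra $\fb\subset A_0$, equal to $\ft$ or to $\ft\ltimes\C e$, where $\ft\subset\g_0$ is a diagonal torus:
\begin{itemize}
\item for $H$, $HO$ and $E(5,10)$, $\ft=\C Z$;
\item for $S(m,n)$, $\dim\ft=1$, and $e=\Xi\,\p/\p x_1$ if $m=1$;
\item for $SHO$, $\ft=\langle Z,\Phi\rangle$ and $e=\Xi$;
\item for $SKO$, $\ft=\C\Phi$ if $(n,\beta)\neq(2,1)$ and $\ft=\C(\tau-\Phi)$ otherwise, while $e=\Xi$ if $\beta=(n-2)/n$ and $e=z$ if $\beta=1$;
\item for all other $S$, $\fb=0$.
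\end{itemize}
One has $\fa=\fb$ unless $S$ is $S(1,2)$, $SHO(3,3)$ or $SKO(2,3;1)$. In these three cases $\fa=\fb\oplus\C f$, where $(e,h,f)$ is an $sl_2$-triple, and $h\in\ft$ is $\sum_i\xi_i\p/\p\xi_i$, $(Z-\Phi)/2$ or $(\tau-\Phi)/2$ respectively. The element $h$ vanishes on $S_{\bar0}$, and $S_{\bar1}=S^+\oplus S^-$ with $h=\pm1$ on $S^\pm$.
\end{proposition}

Put $D=S+\fb\subset A$. The group $G$ is generated by the exponentials of the even derivations that stabilize arbitrarily small open subspaces. Let $G_0\subset G$ be generated by the exponentials of the even elements of $D_0$. This group acts on $A$ and preserves its filtration, so the $G_0$-orbit of $\sigma(M)$ is an invariant of the $G_0$-orbit of $M$.

\begin{lemma}\label{odd}
$(a)$ An even element $a\in D$ that stabilizes an open subspace of $S_0$ lies in $D_0$. In particular, $G=G_0$ if $\fa=\fb$.

$(b)$ If $M$ is a proper open subalgebra of $S$, then $\sigma(M)$ is a symbol.
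\end{lemma}

\pf $(a)$ Suppose that $a$ has leading term $v\in\g_-$. For each $r$ there is a homogeneous $b\in\Gr S$ with $0\neq(\ad v)^rb\in\g_-$. Indeed, after a linear change of variables and a rescaling, we can take $(v,b)$ to be:
\begin{itemize}
\item $(\p/\p x_1,\ x_1^r\,\p/\p\xi_1)$ for $W$ and $S(m,n)$;
\item $(q_1,\ p_1^{r+1})$ or $(1,\ t^r)$ for $H$ and $K$;
\item $(\xi_1,\ x_1^{r+1})$ for the six series with an odd bracket;
\item $(d/dt,\ t^rd/dt)$ for $E(1,6)$;
\item $(\p/\p x_1,\ x_1^r\,\p/\p x_2)$ for the other exceptional algebras.
\end{itemize}
For large $r$, a lift of $b$ to $S$ lies in the given open subspace. But $(\ad a)^r$ takes this lift out of $S_0$, a contradiction.

$(b)$ Put $M^{(0)}=M$ and $M^{(j+1)}=\{a\in M^{(j)}\mid[a,S]\subset M^{(j)}\}$. These subspaces are open and $M$-stable. Their intersection is a proper closed ideal, hence zero. Chevalley's principle \cite{G} says that a decreasing sequence of closed subspaces with zero intersection eventually lies in any open subspace. So some $M^{(j)}$ lies in $S_0$, and $M_{\bar0}\subset S_0$ by $(a)$. Thus the subalgebra $\sigma(M)$ is purely odd, and therefore abelian. \eop

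For a proper open subalgebra $M\subset S$ put $\widetilde M=M+\{a\in D_0\mid[a,M]\subset M\}$. This is a subalgebra of $D$, and $\sigma(\widetilde M)=\sigma(M)$.

\begin{corollary}\label{use}
$(a)$ Suppose that $(\sigma(M),U')$ is rigid, and that $\Gr D$ maps onto the even part of $A/P(U')$ in each positive degree. Then $g\widetilde M\subset P(U')$ for some $g\in G_0$ acting trivially on $\Gr A$.

$(b)$ Suppose that $\sigma(S(U))=U$ and that $S(U)$ is not maximal. Then some symbol $U'\supsetneq U$ contains $[\Gr S(U),U']\cap\g_-$.
\end{corollary}

\pf Part $(a)$ follows from Theorem \ref{rigid}$(a)$. For $(b)$, take a proper subalgebra $M\supsetneq S(U)$ and put $U'=\sigma(M)$. By Theorem \ref{rigid}$(b)$, $U'\neq U$. \eop

We say that an odd element $a\in\Gr S(U)$ {\em excludes} an odd $w\in\g_-$ if $0\neq[a,w]\in\g_-$. Such a bracket is even, so $w$ cannot lie in the symbol $U'$ of part $(b)$.

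In Sections 3--5 we prove the following statement for every $S$.
\begin{itemize}
\item[(C)] {\em For each proper open subalgebra $M\subset S$ there is $g\in G_0$ such that $g\widetilde M\subset P$. Here $P=P(U)$ with $U$ in Table 1, or else $S$ is as in (iii) and $P$ is the subalgebra $P^*$ of Example \ref{new}.}
\end{itemize}
If $M$ is maximal, (C) gives $gM=S\cap P$. It then remains to decide which of the subalgebras $S\cap P$ are maximal and which are conjugate.

\begin{remark}\label{weyl}\em
Let $\fa\neq\fb$, and let $U$ be the whole odd part of $\g_-$. Then $U\subset S^-$, so $S^+\subset S_0=S(0)$. The Weyl element $w\in G$ of the $sl_2$-triple exchanges $S^+$ and $S^-$. Hence $wS_0\supset U$, and $wS_0\subset S(U)$ by Theorem \ref{rigid}$(b)$. Once $S_0$ is known to be maximal, this proves amendment (i).
\end{remark}

We now list the symbols for the series. The group $SL_n\subset G_0$ brings every symbol of $W$ to the form $U_k=\langle\p/\p\xi_1,\dots,\p/\p\xi_k\rangle$. For $HO$ and $KO$ it brings every symbol to the form
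$$U_k=\langle x_1,\dots,x_k\rangle\qquad\mbox{or, for $KO$ only,}\qquad U_k^+=\langle1,x_1,\dots,x_k\rangle.$$
The symbols of $H$ are all subspaces of $V$, and those of $K$ are the isotropic ones. In these two cases choose a basis $\xi_1,\dots,\xi_k$ of the radical of $U$, and an orthonormal basis $\zeta_j$ of a complement to it in $U$. Choose $\eta_1,\dots,\eta_k$ dual to the $\xi_i$, spanning an isotropic space orthogonal to the $\zeta_j$. Complete these vectors to a basis of $V$ by vectors orthogonal to all of them.

Table 2 divides the indeterminates into groups $\theta=(\theta',\theta'')$, $s$ and $y$. The index $i$ runs from 1 to $k$, and $y$ consists of the indeterminates not listed. Let $J$ be the ideal $(s)+(y)^2$.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & $U$ & $\theta'$ & $\theta''$ & $s$ & $B$\\ \hline
$H$ & $\langle\xi_i,\zeta_j\rangle$ & $\zeta_j$ & $\eta_i$ & $\xi_i$ & $\Lambda(\zeta)$\\
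$K$ & $\langle\xi_i\rangle$ & & $\eta_i$ & $\xi_i,\,t$ & $0$\\
$HO$ & $U_k$ & & $\xi_i$ & $x_i$ & $\C1$\\
$KO$ & $U_k$ & & $\xi_i$ & $x_i,\,\tau$ & $0$\\
$KO$ & $U_k^+$ & $\tau$ & $\xi_i$ & $x_i$ & $\Lambda(\tau)$
\end{tabular}

\medskip
{\bf Table 2.}
\end{center}

\begin{proposition}\label{standard}
For $A$ of type $W$, $H$, $K$, $HO$ or $KO$, every pair $(U,U)$ is rigid. Moreover:

$(a)$ For $W$, put $\theta=(\xi_1,\dots,\xi_k)$ and let $y$ be the other indeterminates. Then $P(U_k)$ is the stabilizer of the ideal $(y)$, and $A/P(U_k)=\Lambda(\theta)\otimes\langle\p/\p y\rangle$.

$(b)$ In the other cases $P(U)=J+B$, taken modulo constants and with $Z$ adjoined for $H$ and $HO$. One has $A/P(U)=(\Lambda(\theta)\otimes\langle1,y\rangle)/B$.
\end{proposition}

\pf In each case the proposed subspace $Q$ is graded and $Q\cap\g_-=U$. For $W$, everything follows from Lemma \ref{recog} and Remark \ref{poincare}.

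In the other cases the bracket formulas show that the basis of $U$ acts by non-zero multiples of the operators $\p/\p\theta_i$, plus operators with values in $(s)$. So $J$ and $Q$ are $U$-stable, and there is an exact sequence of $U$-modules
$$0\to B\to\Lambda(\theta)\otimes\langle1,y\rangle\to A/Q\to0.$$
The middle term has no higher cohomology, and its invariants $\langle1,y\rangle$ have negative degree. This settles the case $B=0$.

Otherwise $B=\Lambda(\theta')$. Let $U''\subset\g_{-1}$ be the part of $U$ that corresponds to $\theta''$; it acts trivially on $B$. The Poincar\'e lemma in the variables $\theta'$ gives $H^i(U,B)=S^i(U''^*)\otimes\C1$, which has degree $i-2$. By the long exact sequence, $H^0(U,A/Q)$ lies in negative degrees, and $H^1(U,A/Q)\cong H^2(U,B)$ lies in degree 0. Now apply Lemma \ref{recog}. \eop

\section{Maximal open subalgebras of $\boldsymbol{W(m,n)}$, $\boldsymbol{S(m,n)}$, $\boldsymbol{H(m,n)}$, $\boldsymbol{K(m,n)}$ and $\boldsymbol{E(1,6)}$}

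\begin{theorem}
Statement {\rm(C)} and the case $\fa_0=0$ of the Main Theorem hold for these algebras.
\end{theorem}

\pf {\em Statement} (C). We apply Corollary \ref{use}$(a)$ with $U'=U=\sigma(M)$. The pair is rigid by Proposition \ref{standard}, so only the condition on $\Gr D$ needs checking. For $W$, $H$ and $K$ we have $D=A$. For $S(m,n)$, the fields $g(\theta)\p/\p y$ are divergence-free. For $E(1,6)$, the space $A/P(U)$ lies in degrees $\leq1$, and $\g_1$ is odd.

Suppose that $S$ is $K(1,2l)$ or $E(1,6)$, and that $\dim U=l-1$. Then $y$ can be taken to be two isotropic vectors $y_1,y_2$. Since $(y)^2\subset(y_1)$, we have $P(U)\subset P(U+\C y_1)$. This proves (C).

{\em Maximality.} In all cases $U\subset S$, so $\sigma(S(U))=U$. Suppose that $U'$ is as in Corollary \ref{use}$(b)$, and take $w\in U'\setminus U$. For $W$ and $S(m,n)$, some $\xi_j\p/\p x_1$ with $j>k$ excludes $w$. For $H$, and for $K$ with $m>1$, choose $v\in U^\perp\subset V$ with $(v,w)\neq0$. Then $p_1v\in J$ excludes $w$.

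For $K(1,n)$ and $E(1,6)$, the space $U'/U$ is a non-zero isotropic subspace of $U^\perp/U\cong\langle y\rangle$. It is stable under the orthogonal Lie algebra $\Lambda^2\langle y\rangle\subset J$. This forces $\dim\langle y\rangle=2$, the case left out of Table 1.

{\em Conjugacy.} If $S\neq S(1,2)$, then $G=G_0$, and the classes correspond to the orbits of $SL_n$ or $SO_n$ on the symbols. By Witt's theorem, an $SO_n$-orbit is determined by the dimensions of $U$ and of its radical, except that the isotropic subspaces of dimension $n/2$ form two orbits. This gives the numbers in Table 1. For $S(1,2)$ use Remark \ref{weyl}, and note that $S(U_0)$ and $S(U_1)$ have codimensions 3 and 4. \eop

\section{Maximal open subalgebras of $\boldsymbol{HO}$, $\boldsymbol{SHO}$, $\boldsymbol{SHO^\sim}$, $\boldsymbol{KO}$, $\boldsymbol{SKO}$ and $\boldsymbol{SKO^\sim}$}

\begin{remark}\label{noz}\em
The monomial $\Xi$ never occurs in $\Delta f$, and $\dv_\beta z=n(1-\beta)\Xi$. So for $\beta\neq1$ the monomial $z$ occurs in no element of $\ker\dv_\beta$. Note that $z$ has degree $n$, and that it is an even element of $KO(n,n+1)$ exactly when $n$ is even.
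\end{remark}

\begin{lemma}\label{onto}
Let $U=U_k$ or $U_k^+$. Every monomial of $\Lambda(\theta)\otimes\langle1,y\rangle$ other than $z$ lies in $\Gr D+P(U)$. So does $z$, if $S=KO(n,n+1)$ or $\beta=1$.
\end{lemma}

\pf For $HO$ and $KO$ we have $D=A$. In the other cases $\Gr D$ contains the homogeneous elements of $\ker\Delta$ or of $\ker\dv_\beta$. A monomial $g$ of our space that does not involve $\tau$ contains no product $x_i\xi_i$, so it lies in this kernel.

For a monomial $\tau g\neq z$, choose $i$ such that $\xi_i$ does not divide $g$. Then $\dv_\beta(\tau g)$ and $\dv_\beta(x_i\xi_ig)$ are multiples of $g$, and the second is non-zero. Since $x_i\xi_ig\in J$, the claim follows. \eop

The one monomial missed by this lemma produces the additional subalgebra.

\begin{example}\label{new}\em
Let $S=SKO(n,n+1;\beta)$ with $n$ even and $\beta\neq1$. Put $\varphi=\exp(\ad z)$, an automorphism of $A=KO(n,n+1)$, and
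$$P^*=\varphi\big(P(U_n^+)\big)=\varphi\big((x_1,\dots,x_n)+\Lambda(\tau)\big),\qquad S^*=S\cap P^*.$$
The eigenvalue of $\ad\Phi$ on a monomial is its degree in $x$ minus its degree in $\xi$. It is at least $-n$, and $\ad z$ lowers it by $n$. Hence only the first two terms of the exponential series contribute in
\begin{align*}
\varphi(1)&=1-2\,\Xi,\\
\varphi(x_i+\gamma x_i\Xi)&=x_i+(\gamma-1)x_i\Xi+\p_{\xi_i}z.
\end{align*}
The first element is killed by $\dv_\beta$, and so is the second for $\gamma=n(1-\beta)$. We draw three conclusions.

$(a)$ {\em If $\beta\neq(n-2)/n$, then $S^*$ is a maximal open subalgebra with symbol $U_n^+$.} The displayed elements lie in $S^*$, so $\sigma(S^*)=U_n^+$, the whole odd part of $\g_-$. A proper subalgebra $M\supset S^*$ has the same symbol. Theorem \ref{rigid}$(b)$, applied to $\varphi^{-1}M$, gives $M=S^*$.

$(b)$ {\em If $\beta=(n-2)/n$, then $1\notin\sigma(S^*)$.} The monomial $\Xi$ has degree $n-2$ and does not occur in $P(U_n^+)$. So its coefficient in any $f\in P^*$ is $-2f(0)$, whereas it does not occur in $S$.

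$(c)$ {\em If $f\in D\cap P^*$ has leading term $a\tau+b\Phi$, then $a=b$.} The component of degree $n$ of $\varphi^{-1}f\in P(U_n^+)$ is
$$f_n+[a\tau+b\Phi,z]=f_n+n(a-b)z.$$
The monomial $z$ occurs neither in $P(U_n^+)$ nor, by Remark \ref{noz}, in $f_n$.

The group $G=G_0$ fixes the central elements $\tau$ and $\Phi$ of the even part of $\g_0=A_0/A_1$. The subalgebra $S(U_n^+)$ contains $\tau+\beta\Phi$. By $(c)$, it is therefore not conjugate to $S^*$.
\end{example}

\begin{theorem}
Statement {\rm(C)} and the case $\fa_0=0$ of the Main Theorem hold for these six series.
\end{theorem}

\pf {\em Statement} (C). We may assume that $U=\sigma(M)$ is $U_k$ or $U_k^+$. Lemma \ref{onto} and Corollary \ref{use}$(a)$ give $g\widetilde M\subset P(U)$, except when $S=SKO(n,n+1;\beta)$, $n$ is even, $\beta\neq1$, and $U=U_k^+$ with $k\geq n-1$.

In that case the top degree of $A/P(U)$ is $n=\deg z$. So in Theorem \ref{rigid}$(a)$ we can take $g_1,\dots,g_{n-1}\in G_0$ and $g_n\in\exp(-c\ad z)G_0$ for some $c\in\C$. We get $g\widetilde M\subset\exp(c\ad z)P(U)$ with $g\in G_0$. The group $\exp(\C\ad\Phi)$ rescales $c$, so we may assume that $c$ is 0 or 1. In all cases $\sigma(gM)=U$.

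For $k=n-1$ we have $(y)^2\subset(x_n)$. Hence
$$P(U_{n-1})\subset P(U_n),\qquad P(U_{n-1}^+)\subset P(U_n^+).$$
Two of the resulting targets must be discarded: $P^*$ for $\beta=(n-2)/n$, and $P(U_n^+)$ for $SKO^\sim$. Both arise only when $1\in\sigma(gM)$. The first is thus impossible by Example \ref{new}$(b)$. For the second, Remark \ref{noz} shows that the coefficient of $\Xi\tau$ in any $f\in SKO^\sim$ is $f(0)$, and this monomial does not occur in $P(U_n^+)$. This proves (C).

{\em Maximality.} Let $U$ be in Table 1. Then $\sigma(S(U))=U$. This is clear when $S$ is graded. In the two other series it holds because $(1+\Xi)U$, respectively $(1+\Xi\tau)U$, lies in $J+B$. Since $J$ is an ideal, $\Gr S(U)$ in these two series also contains all homogeneous elements of $J$ killed by $\Delta$, respectively $\dv_{(n+2)/n}$.

If $1\notin U$, then $\tau\xi_1+(n\beta-1)x_2\xi_2\xi_1\in J$ is killed by $\dv_\beta$ and excludes $1$. (For $KO$ take any $\beta$.) Next let $w=\sum_jw_jx_j$ with $w_j\neq0$ for some $j>k$. Then $k\leq n-2$, so there is $i>k$ with $i\neq j$. The element $\xi_i\xi_j\in J$ lies in $\Gr S(U)$ and excludes $w$, unless $S=SKO(2,3;0)$. By Corollary \ref{use}$(b)$, $S(U)$ is maximal, except possibly for $SKO(2,3;0)$ with $k=0$.

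In that algebra neither $\Xi$ nor $z$ occurs in $S+\ft$. Proposition \ref{standard} therefore gives
\begin{equation}\label{small}
(S+\ft)\cap P(U_0)\subset P(U_2),\qquad(S+\ft)\cap P(U_0^+)\subset P(U_2^+),
\end{equation}
which proves amendment (ii). The subalgebra $S^*$ was treated in Example \ref{new}.

{\em Conjugacy.} The listed symbols have different graded dimensions. Together with Example \ref{new}, this settles the case $G=G_0$. In the other two cases apply Remark \ref{weyl}. The remaining subalgebras have codimensions 6 and 9 in $SHO(3,3)$, and 4, 5 and 8 in $SKO(2,3;1)$. \eop

\section{Maximal open subalgebras of $\boldsymbol{E(3,6)}$, $\boldsymbol{E(3,8)}$, $\boldsymbol{E(5,10)}$ and $\boldsymbol{E(4,4)}$}

Here $D=A$ and $G=G_0$, and every symbol lies in $S$. So to prove (C) it suffices to include each symbol $U$ in a rigid pair $(U,U')$ with a suitable $U'$. We write $\p_i=\p/\p x_i$. The notation $\Omega^j(m)^{-1/2}$ stands for the formal $j$-forms in $m$ variables, on which $X\in W_m$ acts by $L_X-\frac12\dv X$.

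In the first three algebras, the elements of $\g_j$ have the parity of $j$. Hence (R2) needs checking only in even degrees $d\geq2$.

\bigskip
\noindent{\bf\em The Lie superalgebras $\boldsymbol{E(3,6)}$ and $\boldsymbol{E(3,8)}$.} Their even and odd parts are
\begin{align*}
E(3,6):&\quad W_3+\Omega^0(3)\otimes sl_2, &&\Omega^1(3)^{-1/2}\otimes\C^2;\\
E(3,8):&\quad W_3+\Omega^0(3)\otimes sl_2+d\Omega^1(3), &&\big(\Omega^0(3)^{-1/2}+\Omega^2(3)^{-1/2}\big)\otimes\C^2.
\end{align*}
Let $v_1,v_2$ be the basis of $\C^2$ with $sl_2$-weights $1,-1$, and let $F\in sl_2$ be the root vector with $Fv_1=v_2$. The grading of type $(a_1,a_2,a_3;b_1,b_2)$, where the five numbers have sum zero, is defined by $\deg x_i=\deg dx_i=a_i$ and $\deg v_j=b_j$.

The grading $A=\prod\g_j$ is that of type $(2,2,2;-3,-3)$. One has $\g_0=gl_3\oplus sl_2$ and $\g_{-2}=\langle\p_i\rangle$. The space $\g_{-1}=\C^3\otimes\C^2$ has basis $\epsilon_iv_j$, where $\epsilon_i=dx_i$ for $E(3,6)$ and $\epsilon_i=x_i$ for $E(3,8)$. Its bracket is the exterior product in both factors. The space $\g_{-3}$ is zero for $E(3,6)$ and $\C^2$ for $E(3,8)$. In $E(3,8)$ we need only the following further brackets, where $v,v'\in\g_{-3}$, $a\in sl_2$, and $\omega$ is a closed 2-form with corresponding vector field $X_\omega$:
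\begin{equation}\label{e38}
\begin{gathered}
{[X,v]}=-\tfrac12(\dv X)v,\qquad[f\otimes a,v]=f\,av,\\
[\omega,v]=\omega v,\qquad[v',\omega v]=(v'\wedge v)X_\omega.
\end{gathered}
\end{equation}
Put $U^I=\epsilon_1\otimes\C^2$ and $U^{II}=\C^3\otimes v_1$.

\begin{theorem}
Statement {\rm(C)} and the Main Theorem hold for $E(3,6)$ and $E(3,8)$.
\end{theorem}

\pf {\em The pair $(U,U')$.} Let $U=U_{-1}\oplus U_{-3}$ be a symbol. The condition $[u,u]=0$ says that all tensors in $U_{-1}$ have rank at most 1. So, up to conjugation, $U_{-1}$ lies in $U^I$ or $U^{II}$. Let $U'_{-1}$ be this subspace, or zero if $U_{-1}=0$, and put $U'=U'_{-1}\oplus U_{-3}$.

According as $U'_{-1}$ is $0$, $U^I$ or $U^{II}$, let $Q$ be the non-negative part of the grading of type $(2,2,2;-3,-3)$, $(2,1,1;-2,-2)$ or $(1,1,1;-1,-2)$. Listing the monomials of negative degree in these gradings, we find
$$Y:=A/(Q+U_{-3})=\g_-/U'\ \oplus\ Y_0,\qquad Y_0=0,\quad\langle x_2\p_1,x_3\p_1\rangle\quad\mbox{or}\quad\C F.$$
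Thus $Y$ vanishes in positive degrees. Each non-zero $u\in U'_{-1}$ acts injectively on $Y_0$.

Put $P=\{a\mid\Lambda U_{-3}\cdot a\subset Q+U_{-3}\}$ and $R=A/P$. Since $\g_{-3}$ is central in $\g_-$, the space $P$ is $U'$-stable and has negative part $U'$. By (\ref{embed}),
$$R\subset\Gamma:=\Hom(\Lambda U_{-3},Y),\qquad H^0(U_{-3},R)\subset Y.$$
The second inclusion commutes with $U'_{-1}$. Hence $H^0(U,R)$ lies in negative degrees. So $P=P(U')$ by Lemma \ref{recog}, and (R1) holds.

{\em Condition} (R2). Let $c:U\to R$ be as in (R2), of degree $d\geq2$. By Remark \ref{poincare}, there is $s\in\Gamma$ of degree $d$ with $c(v)=vs$ for $v\in U_{-3}$. We claim that $s\in R$. If $s\neq0$, then $d$ is 2, 4 or 6.
\begin{itemize}
\item For $d=2$, $s$ is a map $U_{-3}\to\g_{-1}/U'_{-1}$. The first two formulas of (\ref{e38}) show that $\g_2$ maps onto $\Hom(\g_{-3},\g_{-1})$.
\item For $d=4$ or $6$, $s$ is determined by $s(v_1v_2)$, which lies in $\g_{-2}$ or $Y_0$. Since $[v_1,[v_2,\omega]]=-X_\omega$, every divergence-free value comes from $R$.
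\item There remains the value $s(v_1v_2)=\kappa F$. As $v_2s=c(v_2)\in R$, some $b\in\g_3$ satisfies $[v_1,b]\equiv\kappa F$ modulo $Q$. The $sl_2$-weights of $\g_3$ are $\pm1$, so those of $[v_1,\g_3]$ are 0 and 2. Since $F$ has weight $-2$, we get $\kappa=0$.
\end{itemize}
Subtracting the coboundary of $s$, we may assume that $c(U_{-3})=0$. Then $c(U_{-1})$ lies in $H^0(U_{-3},R)\subset Y$ and has degree $d-1>0$. So it is zero, and $(U,U')$ is rigid.

The only $U'$ not in Table 1 is $\C v_1$, up to conjugation. The stabilizer of $\C v_1$ in $\g_0$ also stabilizes $U^{II}$, and $P(U^{II})\supset A_1$. Hence $P(\C v_1)\subset P(U^{II})+\C v_1$. The above description of $P$ then gives $P(\C v_1)\subset P(U^{II}\oplus\C v_1)$. This proves (C).

{\em Maximality.} Let $U$ be in Table 1. If $w\in\g_{-3}\setminus U$, choose $v$ with $U_{-3}\subset\C v$ and $v\wedge w\neq0$. For a constant 2-form $\omega\neq0$, the element $\omega v\in\g_1\subset Q$ commutes with $U_{-3}$. So it lies in $P(U)$, and it excludes $w$.

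The component $U_{-1}$ cannot be enlarged either. Indeed, $U^I$ and $U^{II}$ are maximal abelian subspaces of $\g_{-1}$. If $U_{-1}=0$, then $P(U)$ contains $\g_0$, which acts irreducibly on the non-abelian space $\g_{-1}$.

{\em Conjugacy.} The stabilizer of $U^I$ has three orbits on the subspaces of $\C^2$, and that of $U^{II}$ has four. This gives $2+3+4=9$ classes for $E(3,8)$, and 3 classes for $E(3,6)$. \eop

\noindent{\bf\em The Lie superalgebra $\boldsymbol{E(5,10)}$.} The even part is $S_5$ and the odd part consists of the closed 2-forms. The bracket of two forms is their exterior product, viewed as a vector field. Put $q_{ij}=dx_i\wedge dx_j$. The grading of type $(a_1,\dots,a_5)$ is defined by $\deg x_i=a_i$ and $\deg q_{ij}=a_i+a_j-\frac12\sum_ra_r$. The grading of $A$ is that of type $(2,2,2,2,2)$, with $\g_{-1}=\Lambda^2\C^5$ and $\g_0=sl_5\oplus\C Z$. Put
$$U^I=\langle q_{12},q_{13},q_{14},q_{15}\rangle,\qquad U^{II}=\langle q_{12},q_{13},q_{23}\rangle.$$

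\begin{theorem}
Statement {\rm(C)} and the case $\fa_0=0$ of the Main Theorem hold for $E(5,10)$.
\end{theorem}

\pf A symbol consists of decomposable 2-forms. So, up to conjugation, it lies in $U^I$ or equals $U^{II}$. Condition (R2) is automatic when $P(U')\supset A_1$. In particular, $(U,U)$ is rigid if $\dim U\leq1$.

Let $U\subset U^I$ and $\dim U\geq2$. The non-negative part $Q$ of the grading of type $(2,1,1,1,1)$ satisfies
$$A/Q=\g_-/U^I\oplus\{\ell\p_1\mid\ell\in\langle x_2,\dots,x_5\rangle\}.$$
As $[\ell\p_1,dx_1\wedge d\ell']=d\ell\wedge d\ell'$, no non-zero $\ell\p_1$ is $U$-invariant. So $Q=P(U^I)$, and $(U,U^I)$ is rigid.

Let $U=U^{II}$. The non-negative part $Q$ of the grading of type $(2,2,2,1,1)$ satisfies
$$A/Q=\g_-/U^{II}\oplus\langle x_j\p_i\rangle\oplus\langle x_jq_{45}\rangle,\qquad i=1,2,3,\quad j=4,5.$$
No non-zero element of the second summand stabilizes $U^{II}$. Each non-zero $u\in U$ acts injectively on the third summand, because $[u,\ell q_{45}]=\ell\,[u,q_{45}]$. So $Q=P(U)$. Moreover, a map $c$ as in (R2) takes values in the third summand, and $[u,c(u)]=0$ forces $c=0$. This proves (C).

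The symbols $U^I$ and $U^{II}$ are maximal, and $sl_5\subset S(0)$ acts irreducibly on $\g_{-1}$. For $U=\C q_{12}$, a larger symbol lies in the non-abelian space $U+\langle q_{ij}\mid i\leq2<j\rangle$. Modulo $U$, this space is irreducible under $sl_2\oplus sl_3\subset S(U)$. By Corollary \ref{use}$(b)$, all four subalgebras are maximal. Their symbols have different dimensions. \eop

\noindent{\bf\em The Lie superalgebra $\boldsymbol{E(4,4)}$.} The even part is $W_4$ and the odd part is $\Omega^1(4)^{-1/2}$. One has $[\omega,\omega']=d\omega\wedge\omega'+\omega\wedge d\omega'$, viewed as a vector field. The grading is given by $\deg x_i=1$ and $\deg dx_i=-1$. The symbols are the subspaces of $V=\langle dx_1,\dots,dx_4\rangle$. For $u\in V$,
\begin{equation}\label{e44}
[\omega,u]=d\omega\wedge u,\qquad\dv[\omega,u]=0,\qquad d[X,u]=-\tfrac12\,d(\dv X)\wedge u.
\end{equation}

\begin{theorem}
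Statement {\rm(C)} and the Main Theorem hold for $E(4,4)$.
\end{theorem}

\pf Let $Q$ consist of the elements $X+\omega$ such that $X$, $d\omega$ and $d(\dv X)$ vanish at the origin. By (\ref{e44}), $Q$ is $V$-stable. The quotient $A/Q$ is $\Lambda^3V\oplus\Lambda^2V\oplus V$, in degrees $-1,0,1$, and $V$ acts on it by exterior multiplication, up to non-zero factors. So $H^0(U,A/Q)=\Lambda^3V$ whenever $\dim U\geq3$, and $Q=P(V)$.

Put $U'=V$ if $\dim U\geq3$, and $U'=U$ otherwise. Then (R1) holds. Let $c$ be as in (R2), of degree $d$.

If $d=1$, lift $c$ to a linear map $u\mapsto\omega_u$ into the 1-forms with linear coefficients. The element $[u,\omega_u]\in\g_{-1}$ is even, so $d\omega_u\wedge u=0$. Since $\Lambda V$ is free over $\Lambda U$, there is $\alpha\in V$ with $d\omega_u=\alpha\wedge u$ for all $u$. Choose a quadratic field $X$ with $d(\dv X)=-2\alpha$. Then $\omega_u-[X,u]$ is closed, so it commutes with $V$ and lies in $P(U')$. Thus $c$ is a coboundary.

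If $d\geq2$, then $c=0$. For $U'=V$, this is because $A/Q$ has no odd elements of positive degree. For $\dim U\leq2$, it follows from Remark \ref{poincare}, because $\Hom(\Lambda U,\g_{-1}/U)$ vanishes in degrees $\geq2$. This proves (C).

The symbol $V$ is maximal. If $\dim U\leq2$ and $w\in V\setminus U$, choose a plane $\langle\alpha_1,\alpha_2\rangle\subset V$ that contains $U$ but not $w$. A form $\omega\in\g_0$ with $d\omega=\alpha_1\wedge\alpha_2$ commutes with $U$ and excludes $w$. So the four subalgebras are maximal, and their symbols have different dimensions. \eop

\section{Outer derivations and the canonical invariant}

Call a subalgebra {\em $\fa_0$-maximal} if it is maximal among the proper open $\fa_0$-invariant subalgebras of $S$.

\begin{remark}\em
It suffices to consider three kinds of non-zero $\fa_0\subset\fa$. If $\fa_0$ does not contain $sl_2$, it is solvable, and we can conjugate it into $\fb$. An open subspace stable under an even element of $\fb$ is stable under its semisimple and nilpotent parts, as one sees on the quotients $S/S_j$. So if $\fa_0$ has a non-zero odd element or a non-semisimple even element, we may assume that $e\in\fa_0$. Otherwise $\fa_0$ is a torus, and we can conjugate it into $\ft$.
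\end{remark}

\begin{theorem}\label{inv}
Up to conjugation by $G$, the $\fa_0$-maximal subalgebras of $S$ are the following.

$(a)$ If $0\neq\fa_0\subset\ft$: all maximal open subalgebras of the form $S(U)$, but not $S^*$.

$(b)$ If $e\in\fa_0\subset\fb$: the subalgebras $S(U)$ with $U$ in Table 1 and $e\in P(U)$. Explicitly, one removes from Table 1
\begin{itemize}
\item $U_n$, for $S(1,n)$ and $SHO(n,n)$;
\item $U_n$ and $U_n^+$, for $SKO(n,n+1;(n-2)/n)$;
\item $U_n^+$, for $SKO(n,n+1;1)$.
\end{itemize}
For $SKO(2,3;0)$ this leaves the two non-maximal subalgebras $S(U_0)$ and $S(U_0^+)$.

$(c)$ If $\fa_0\supset sl_2$: the subalgebras $S(U_1)$ and $S^\sharp=\bigcap_{g\in SL_2}gS_0$ for $S(1,2)$ and $SHO(3,3)$, and the subalgebras $S(U_2)$ and $S(U_0^+)$ for $SKO(2,3;1)$.
\end{theorem}

\pf Let $M$ be $\fa_0$-maximal, and take $g\in G_0$ and $P$ as in (C). Since $\fa_0\cap\fb\subset\widetilde M$, the proper subalgebra $M'=S\cap g^{-1}P$ contains $M$ and is $(\fa_0\cap\fb)$-invariant. So $M=M'$ in cases $(a)$ and $(b)$. The action of $g$ on $\Gr A$ fixes $\Phi$ and $h$ and preserves the line $\C e$, whenever these are defined.

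$(a)$ If $P=P^*$, then $g\Phi\in D\cap P^*$ has leading term $\Phi$, contrary to Example \ref{new}$(c)$. For $SKO(2,3;0)$, the subalgebra $S+\ft=S+D_{\bar0}$ is $G$-stable. By (\ref{small}) we may therefore replace $k=0$ by $k=2$. So $M$ is conjugate to a maximal subalgebra $S(U)$. Conversely, all of these are $\ft$-invariant.

$(b)$ We have $ge\in P=P(U)$, and $P(U)$ is graded, so $e\in P(U)$. Proposition \ref{standard} gives the stated list of such $U$. Conversely, these $S(U)$ are $\fb$-invariant, and they are maximal unless $S=SKO(2,3;0)$.

In that algebra, neither $S(U_0)$ nor $S(U_0^+)$ lies in a conjugate of the other. Indeed, $S(U_0)$ has symbol 0 and contains an element that excludes $1$, while $1\in U_0^+$. So both are $\fa_0$-maximal.

$(c)$ Again $e\in P=P(U)$, so $U$ is zero or one of the symbols named in $(c)$. Suppose that $U\neq0$. Then $S+P(U)=A$, by Proposition \ref{standard}, Lemma \ref{onto} and the inclusion $\fb\subset P(U)$. The odd part of $S/S(U)$ has the following basis.
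\begin{center}
\begin{tabular}{c|c|c|c}
$S$ & $U$ & $h=-1$ & $h=1$\\ \hline
$S(1,2)$ & $U_1$ & $\p/\p\xi_2$ & $\xi_1\p/\p x_1$\\
$SHO(3,3)$ & $U_1$ & $x_2,\ x_3$ & $\xi_1\xi_2,\ \xi_1\xi_3$\\
$SKO(2,3;1)$ & $U_2$ & $1$ & $\Xi$\\
$SKO(2,3;1)$ & $U_0^+$ & $x_1,\ x_2$ & $\tau\xi_1,\ \tau\xi_2$
\end{tabular}
\end{center}
Passing to $\Gr M'$, we see that $M'\cap S^-$ and $M'\cap S^+$ have equal codimensions in $S^-$ and $S^+$. The bijection $e:S^-\to S^+$ maps the first space into the second, hence onto it. Its inverse is $f$, so $M'$ is $\fa_0$-invariant and $M=M'$. The same argument with $g=1$ shows that the maximal subalgebras $S(U)$ in this table are $\fa$-invariant.

Suppose that $U=0$. Then $M\subset S_0$, so $M$ is the largest $sl_2$-invariant subspace of $S_0$, namely the open $\fa$-invariant subalgebra
$$S^\sharp=(S_0)_{\bar0}\oplus(S_0\cap S^-)\oplus[e,S_0\cap S^-].$$
In $SKO(2,3;1)$ the last summand lies in $A_2$, so $\Xi$ does not occur in $S^\sharp$. Hence $S^\sharp\subsetneq S(U_2)$, and this case does not arise. In the other two algebras $S^\sharp$ contains $sl_n\subset\g_0$, which stabilizes no odd line in $\g_{-1}$. So $S^\sharp$ lies in no $G_0$-conjugate of $S(U_1)$, and it is $\fa_0$-maximal. \eop

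This completes the proof of the Main Theorem. The conjugations in (C) lie in $G_0$, so we also obtain the following.

\begin{corollary}
Two maximal open subalgebras of $S$ with the same symbol are conjugate. The only exception is the pair of classes of $S(U_n^+)$ and $S^*$ in amendment (iii).
\end{corollary}

\begin{remark}\em
We compare the result with \cite{CaK}. The ideal $J$ of Proposition \ref{standard} consists of the series of valuation at least 2, where $\theta$, $y$ and $s$ have valuations 0, 1 and 2. This recovers the graded and standard subalgebras of the series described there. For the exceptional algebras, the symbols in Table 1 are the invariants computed in \cite[Section 11]{CaK}. The subalgebra $S^\sharp$ is the one of type $(2|1,1)$ or $(2,2,2|1,1,1)$.

The subalgebra $S^*$ is a counterexample to the assertion in \cite[Section 4]{CaK} that every maximal open subalgebra of $SKO(n,n+1;\beta)$ is invariant under a maximal torus of $\Der S$. Such a torus contains an element with leading term $\Phi$, and the proof of Theorem \ref{inv}$(a)$ shows that a maximal subalgebra invariant under it is conjugate to some $S(U)$.

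Finally, $S^*$ and $S(U_n^+)$ have the same image in $S/S_0$, namely the whole odd part. For $n\geq4$ this image is the canonical invariant of \cite{CaK}. So in these algebras the canonical invariant does not determine the conjugacy class.
\end{remark}

\end{document}
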